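\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,hyperref}
\setenumerate{label={\normalfont(\textit{\roman*})},wide}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bb}{\mathbf}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\set}[2]{\left\{ #1 \ \middle| \ #2 \right\}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\linspan}{\operatorname{span}}

\begin{document}

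\title{On asymptotically regular sequences in several bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence is asymptotically $k$-regular if its $k$-kernel spans a finite-dimensional space once sequences that agree almost everywhere are identified. For such a sequence, or a sum of such sequences in several bases, we find the exact order of magnitude of the dimension spanned by its restrictions to the residue classes modulo $m$. We deduce an asymptotic Cobham theorem for any number of pairwise multiplicatively independent bases, over any field. We also characterise the sets of bases in which a sequence can be asymptotically automatic or asymptotically regular, and describe all sequences that are asymptotically regular in two independent bases. In particular, we prove two conjectures of Konieczny.
\end{abstract}

\maketitle

\section{Introduction}

Regular sequences, introduced by Allouche and Shallit \cite{AS}, are a linear counterpart of automatic sequences. Fix a field $K$ and a base $k \geq 2$. The \emph{$k$-kernel} of $\bb a = (a_n)_{n=0}^\infty \in K^\infty$ consists of the sequences $(a_{k^j n+r})_{n=0}^\infty$ with $j \geq 0$ and $0 \leq r < k^j$. One calls $\bb a$ \emph{$k$-automatic} if this set is finite, and \emph{$k$-regular} if it spans a finite-dimensional space. Write $\bb a \simeq \bb b$ if $\bb a$ and $\bb b$ differ only on a set of density zero, and put
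\[
	\cA := K^\infty/{\simeq}.
\]
Following Konieczny \cite{K1,K2}, we call $\bb a$ \emph{asymptotically $k$-regular} if its $k$-kernel spans a finite-dimensional subspace of $\cA$. A finitely-valued sequence is \emph{asymptotically $k$-automatic} if its $k$-kernel has finite image in $\cA$.

Let $k,\ell \geq 2$ be multiplicatively independent. By Cobham's theorem \cite{Cob}, a sequence that is automatic in both bases is eventually periodic. This was extended to regular sequences by Bell \cite{Bell} and to Mahler series by Adamczewski and Bell \cite{AB}; see also \cite{SS}, and see \cite{AF} for several bases. For automatic sequences, versions that allow an exceptional set of density zero were obtained in \cite{BK,K1}. For regular sequences, Konieczny \cite[Thm.\ 7.2]{K2} proved that if $k$ and $\ell$ are \emph{coprime}, then a sequence that is $k$-regular and asymptotically $\ell$-regular over $\ZZ$ agrees almost everywhere with a linear recurrence sequence. He conjectured that a linear recurrence still holds almost everywhere if the bases are only independent and both hypotheses are asymptotic \cite[Conj.\ 7.5]{K2}. He also conjectured a description of the sets of bases in which a sequence can be asymptotically automatic \cite[Conj.\ 3.5]{K2}.

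Our aim is to determine how asymptotic regularity depends on the base. Let $S$ be the shift, $(S\bb a)_n = a_{n+1}$. We call $\bb a$ \emph{asymptotically recurrent} if $P(S)\bb a \simeq \bb 0$ for a non-zero polynomial $P$ over $K$. We call $\bb a$ a \emph{quasi-polynomial} if $(S^Q-1)^d \bb a = \bb 0$ for some $Q,d \geq 1$. In characteristic zero this says that $\bb a$ is a polynomial on each residue class to some modulus, and in positive characteristic it says that $\bb a$ is periodic.

In Section \ref{sec:rank} we measure how far an asymptotically $k$-regular sequence is from being regular in other bases. For $m \geq 1$, put
\[
	\rho_{\bb a}(m) := \dim \linspan \set{(a_{mn+r})_{n=0}^\infty}{0 \leq r < m},
	\qquad
	h_k(m) := \frac{m}{\gcd\big(m,k^{\ip{\log_k m}}\big)},
\]
where the span is taken in $\cA$.

\begin{theorem}\label{thm:rank}
Let $k_1,\dots,k_s \geq 2$ be pairwise multiplicatively independent, let $\bb a^{(i)} \in K^\infty$ be asymptotically $k_i$-regular, and let $\bb a = \bb a^{(1)} + \dots + \bb a^{(s)}$. Let $I$ be the set of those $i$ for which $\bb a^{(i)}$ is not asymptotically recurrent. If $I$ is empty then $\rho_{\bb a}$ is bounded. Otherwise,
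\[
	\rho_{\bb a}(m) \asymp \max_{i \in I} h_{k_i}(m) \qquad \text{for all } m \geq 1,
\]
with implied constants independent of $m$.
\end{theorem}

For $s=1$, it follows that the dimension spanned by the $\ell$-kernel up to depth $j$ is bounded, or grows linearly in $j$, or has order $\ell^{\kappa j}$ for an explicit exponent $\kappa > 0$ that depends only on $k$ and $\ell$ (Corollary \ref{cor:trichotomy}). For the lower bound in Theorem \ref{thm:rank} it is enough that each summand satisfies a Mahler equation almost everywhere (Proposition \ref{prop:lower}).

In Section \ref{sec:cobham} we deduce a version of Cobham's theorem for several bases.

\begin{theorem}\label{thm:cobham}
Let $k_1,\dots,k_s \geq 2$ be pairwise multiplicatively independent, let $\bb a^{(i)} \in K^\infty$ be asymptotically $k_i$-regular, and suppose that $\bb a^{(1)} + \dots + \bb a^{(s)} \simeq \bb 0$.
\begin{enumerate}
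\item There exist $Q,d \geq 1$ such that $(S^Q-1)^d \bb a^{(i)} \simeq \bb 0$ for all $i$.
\item For each $i$ such that $\bb a^{(i)}$ is $k_i$-regular, $\bb a^{(i)}$ agrees almost everywhere with a quasi-polynomial.
\end{enumerate}
\end{theorem}

For $s=2$, the second part removes the coprimality assumption from \cite[Thm.\ 7.2]{K2} and extends that theorem to all integral domains, while the first part proves \cite[Conj.\ 7.5]{K2}.

In Section \ref{sec:bases} we prove \cite[Conj.\ 3.5]{K2} and its analogue for regular sequences. For $\gamma \in \QQ_{>0}$, let $\nu(\gamma) = (\nu_p(\gamma))_p \in \bigoplus_p \QQ$ be the vector of $p$-adic valuations of $\gamma$.

\begin{theorem}\label{thm:bases}
For a set $B$ of integers greater than $1$, the following are equivalent:
\begin{enumerate}
\item $B = \set{k \geq 2}{\nu(k) \in U}$ for some vector subspace $U$ of $\bigoplus_p \QQ$;
\item some $\bb a \in \{0,1\}^\infty$ is asymptotically $k$-automatic precisely for $k \in B$;
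\item some $\bb a \in K^\infty$ is asymptotically $k$-regular precisely for $k \in B$.
\end{enumerate}
\end{theorem}

In Section \ref{sec:class} we turn the necessary condition in Theorem \ref{thm:cobham}(\textit{i}) into a necessary and sufficient one.

\begin{theorem}\label{thm:class}
Let $k,\ell \geq 2$ be multiplicatively independent. There exist $\bm\alpha,\bm\beta \in \ZZ^\infty$, depending only on $k$ and $\ell$, with the following property. A sequence $\bb a \in K^\infty$ is asymptotically $k$-regular and asymptotically $\ell$-regular if and only if it agrees almost everywhere with a finite sum of sequences
\[
	n \mapsto g_n\, x_{\alpha_n}\, y_{\beta_n}\, u_n,
\]
where $\bb g$ is a quasi-polynomial, $(x_i)_{i \in \ZZ}$ and $(y_i)_{i \in \ZZ}$ are linear recurrence sequences over $K$, and $u_{n+1} = u_{kn} = u_{\ell n} = u_n$ for almost all $n$.
\end{theorem}

The proofs use no earlier version of Cobham's theorem. The idea of comparing blocks at comparable powers of two bases is familiar from Krebs's proof \cite{Kre} of that theorem; here we count dimensions spanned by blocks instead of looking for local periods. Other borrowed ideas are credited where they appear.

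\subsection{Notation}
We write $\NN = \{1,2,\dots\}$, $\NN_0 = \NN \cup \{0\}$ and $[N] = \{0,\dots,N-1\}$. The upper density of $E \subseteq \NN_0$ is $\bar d(E) = \limsup_{N \to \infty} \#(E \cap [N])/N$, and ``almost all'' means outside a set of upper density zero. The block $a_{[n,n+L)} = (a_n,\dots,a_{n+L-1})$ is regarded as a column vector in $K^L$. The letter $p$, when used as an index, denotes a prime. We use the same symbol for a sequence and its class in $\cA$. Statements from \cite{K1,K2} are numbered as in the arXiv versions.

\section{Basic properties}\label{sec:basic}

For $m \in \NN$ and $r \in \ZZ$ put $T_{m,r}\bb a := (a_{mn+r})_{n=0}^\infty$, where terms with negative index are read as $0$. These operators act on $\cA$, where $S = T_{1,1}$ is invertible and
\begin{equation}\label{eq:T}
	T_{m',r'}T_{m,r} = T_{mm',\,mr'+r}, \qquad
	T_{m,r}S^t = T_{m,r+t}, \qquad
	S^t T_{m,r} = T_{m,r+tm}.
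\end{equation}
Moreover, $\bb a \simeq \bb 0$ if and only if $T_{m,r}\bb a \simeq \bb 0$ for all $r \in [m]$. The following closure properties are standard (cf.\ \cite{AS,K2}).

\begin{lemma}\label{lem:closure}
Let $k,\ell \geq 2$.
\begin{enumerate}
\item The $k$-regular sequences form a $K$-algebra under pointwise operations, which is closed under $S$ and contains the quasi-polynomials. So do the asymptotically $k$-regular sequences.
\item If $k$ and $\ell$ are multiplicatively dependent, then asymptotic $k$-regularity and asymptotic $\ell$-regularity are equivalent.
\end{enumerate}
\end{lemma}
\begin{proof}
If the kernels of $\bb a$ and $\bb b$ span $V$ and $W$, then the kernels of $\bb a+\bb b$, $\bb a \bb b$ and $S\bb a$ lie in $V+W$, $\linspan(V \cdot W)$ and $V+SV$. The solutions of $(S^Q-1)^d \bb a = \bb 0$ form a space of dimension $Qd$, which is preserved by $T_{k,r}$ for $r \in [k]$ because $x^Q-1$ divides $x^{kQ}-1$. For (\textit{ii}) we may assume that $\ell = k^t$. Then the $\ell$-kernel is contained in the $k$-kernel. Conversely, if the $\ell$-kernel spans $V$, then the $k$-kernel lies in $\sum_{i<t}\sum_{r<k^i} T_{k^i,r}V$.
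\end{proof}

Konieczny observed that the supports of non-zero elements of a finite-dimensional subspace of $\cA$ cannot have arbitrarily small upper density \cite[Lem.\ 7.4]{K2}. We need a version in which many supports are large at the same scale.

\begin{lemma}\label{lem:gap}
Let $V$ be a finite-dimensional subspace of $\cA$. There exists $\theta > 0$ such that for all $t \in \NN$ and all non-zero $\bb b^{(1)},\dots,\bb b^{(t)} \in V$ we have
\[
	\limsup_{N \to \infty} \frac1N \sum_{i=1}^t \#\set{n < N}{b^{(i)}_n \neq 0} \geq \theta t.
\]
\end{lemma}
\begin{proof}
For a non-principal ultrafilter $\cU$ on $\NN$, let $\mu_{\cU}(\bb b)$ be the limit along $\cU$ of $\#\set{n<N}{b_n \neq 0}/N$. This function on $\cA$ is subadditive and invariant under multiplication by non-zero scalars, so its zeros form a subspace. Each non-zero $\bb b \in \cA$ has $\mu_{\cU}(\bb b) > 0$ for some $\cU$. As $V$ is finite-dimensional, there is an average $\mu$ of finitely many functions $\mu_{\cU}$ which is positive on $V \setminus \{\bb 0\}$.

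Let $V_\e$ be the span of $\set{\bb b \in V}{\mu(\bb b) < \e}$. These spaces shrink as $\e$ decreases, so there is $\theta > 0$ with $V_\e = V_\theta$ for all $0 < \e \leq \theta$. By subadditivity, $\mu \leq \e \dim V$ on $V_\e$. Hence $\mu$ vanishes on $V_\theta$, and so $V_\theta = \{\bb 0\}$. It follows that $\sum_i \mu(\bb b^{(i)}) \geq \theta t$. The same bound then holds for one of the functions $\mu_{\cU}$, and a limit along $\cU$ is at most the upper limit.
\end{proof}

We identify a sequence $\bb a$ with the series $\bb a(z) = \sum_n a_n z^n$. On $\cA$, multiplication by $z$ is $S^{-1}$, and the substitution $z \mapsto z^k$ is well defined. We call $\bb a$ \emph{asymptotically $k$-Mahler} if there are $f_0,\dots,f_d \in K[z]$, not all zero, such that
\begin{equation}\label{eq:mahler}
	f_0(z)\bb a(z) + f_1(z)\bb a(z^k) + \dots + f_d(z)\bb a(z^{k^d}) \simeq \bb 0.
\end{equation}
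The next two lemmas adapt standard arguments on Mahler equations; the first is due to Becker \cite{Bec}.

\begin{lemma}\label{lem:becker}
Each asymptotically $k$-regular sequence is asymptotically $k$-Mahler.
\end{lemma}
\begin{proof}
Let $\bb v$ be a column of $d$ sequences that form a basis of the span in $\cA$ of the kernel of $\bb a$. Then $\bb v(z) = \sum_{r<k} z^r (T_{k,r}\bb v)(z^k) \simeq A(z)\bb v(z^k)$ for a polynomial matrix $A$. Hence for $0 \leq i \leq d$ we have $\bb a(z^{k^i}) \simeq w_i(z)\bb v(z^{k^d})$ for some row $w_i \in K[z]^d$. A linear dependence over $K[z]$ between these $d+1$ rows gives \eqref{eq:mahler}.
\end{proof}

\begin{lemma}\label{lem:denominator}
Let $\bb a$ be asymptotically $k$-Mahler. For the powers $q$ of $k$ there exist non-zero polynomials $P_q \in K[z]$ of degree $O(q)$ with the following property. For each $C \in \NN$ there is a finite-dimensional subspace $V$ of $\cA$, independent of $q$, such that $T_{q,r}(P\bb a) \in V$ whenever $0 \leq r < Cq$ and $P$ is a multiple of $P_q$ of degree at most $Cq$.
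\end{lemma}
\begin{proof}
Choose \eqref{eq:mahler} with $d$ minimal. Then $f_0 \neq 0$, since otherwise applying $T_{k,r}$ for a suitable $r \in [k]$ would give a non-trivial equation of order $d-1$. If $d = 0$, take $P_q = f_0$ and $V = \{\bb 0\}$. Otherwise let $\bb v$ be the column with entries $\bb v^{(i)}(z) = \bb a(z^{k^i})$, $i \in [d]$. Then $f_0(z)\bb v(z) \simeq A(z)\bb v(z^k)$ for a polynomial matrix $A$. Iterating, we obtain
\[
	P_q(z)\bb v(z) \simeq A(z)A(z^k)\cdots A(z^{q/k})\bb v(z^q),
	\qquad
	P_q(z) := f_0(z)f_0(z^k)\cdots f_0(z^{q/k}).
\]
Both products have degree at most $C_0q$, where $C_0 = \max_i \deg f_i$. Thus $P\bb a$ is, in $\cA$, a linear combination of the series $z^h \bb v^{(i)}(z^q)$ with $0 \leq h \leq (C+C_0)q$. The operator $T_{q,r}$ sends such a series to $S^{(r-h)/q}\bb v^{(i)}$ if $q \mid r-h$, and to $\bb 0$ otherwise. We may therefore let $V$ be the span of $S^t\bb v^{(i)}$ for $i \in [d]$ and $|t| \leq C+C_0$.
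\end{proof}

\section{Ranks}\label{sec:rank}

In this section we prove Theorem \ref{thm:rank}. For $\bb b \in K^\infty$, $L \in \NN$ and a finite set $X \subseteq \NN_0$, put
\[
	\rk_L(\bb b,X) := \dim \linspan \set{b_{[x,x+L)}}{x \in X}.
\]
This is the rank of a matrix that depends linearly on $\bb b$, so it is subadditive in $\bb b$. We will see that if the restrictions of $\bb b$ to the residue classes modulo $q$ span a small space, and $\bb b$ is not asymptotically recurrent, then for many $n$ the rank $\rk_q(\bb b,n+X)$ is comparable to the number of residue classes modulo $q$ that meet $X$. The upper bound is straightforward.

\begin{lemma}\label{lem:few}
Suppose that $T_{q,r}\bb b$, $r \in [q+L]$, span a subspace of $\cA$ of dimension at most $D$. If a finite set $X \subseteq \NN_0$ meets at most $t$ residue classes modulo $q$, then $\rk_L(\bb b,n+X) \leq Dt$ for almost all $n$.
\end{lemma}
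\begin{proof}
For $r \in [q]$, consider the linear map
\begin{equation}\label{eq:Phi}
	\Phi_r \colon K^L \to \cA, \qquad
	\Phi_r(\phi) := \sum_{h<L} \phi_h T_{q,r+h}\bb b = \big(\phi \cdot b_{[qn+r,\,qn+r+L)}\big)_{n=0}^\infty.
\end{equation}
It has rank at most $D$, so $W_r := (\ker \Phi_r)^\perp \subseteq K^L$ has dimension at most $D$. Testing against a basis of $\ker \Phi_r$ shows that $b_{[n,n+L)} \in W_{n \bmod q}$ for almost all $n$. Hence, for almost all $n$, the blocks at the positions in $n+X$ lie in a sum of $t$ of the spaces $W_r$.
\end{proof}

The matching lower bound is the main step.

\begin{proposition}\label{prop:many}
For each finite-dimensional subspace $V$ of $\cA$ there exists $\eta > 0$ with the following property. Let $q \in \NN$, and let $\bb b$ be a sequence which is not asymptotically recurrent and satisfies $T_{q,r}\bb b \in V$ for all $r \in [2q]$. Let $X \subseteq \NN_0$ be a non-empty set whose elements are distinct modulo $q$. Then
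\[
	\bar d\big(\set{n \in \NN_0}{\rk_q(\bb b,n+X) \geq \eta \cdot \# X}\big) \geq \eta.
\]
\end{proposition}
\begin{proof}
We may assume that $D := \dim V \geq 1$. Take $\theta$ from Lemma \ref{lem:gap} and put $\eta := \theta/(2D)$. Define $\Phi_r$ by \eqref{eq:Phi} with $L = q$, and consider the chain
\[
	K^q = U_0 \supseteq U_1 \supseteq \dots \supseteq U_q, \qquad U_{r+1} := U_r \cap \ker \Phi_r.
\]
If $\phi \in U_q$ then $\sum_h \phi_h S^h\bb b \simeq \bb 0$, so $U_q = \{0\}$. At each step the dimension drops by at most $D$. Hence the set $\cR := \set{r \in [q]}{U_{r+1} \neq U_r}$ has at least $q/D$ elements. For $r \in \cR$ choose $\phi^{(r)} \in U_r \setminus U_{r+1}$.

Let $Z$ be the set of those $n$ for which $r := n \bmod q$ belongs to $\cR$ and
\begin{equation}\label{eq:triangular}
	\phi^{(r)} \cdot b_{[n,n+q)} \neq 0, \qquad
	\phi^{(r')} \cdot b_{[n,n+q)} = 0 \ \text{ for all } r' \in \cR \text{ with } r' > r.
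\end{equation}
The second condition excludes only a set of density zero, since $\phi^{(r')} \in \ker \Phi_r$. Applying Lemma \ref{lem:gap} to the non-zero elements $\Phi_r(\phi^{(r)})$ of $V$, $r \in \cR$, we find that
\[
	\bar d(Z) \geq \theta \cdot \#\cR/q \geq 2\eta.
\]

Blocks that start at elements of $Z$ with distinct residues modulo $q$ are linearly independent. Indeed, by \eqref{eq:triangular}, their products with the corresponding vectors $\phi^{(r)}$ form a triangular matrix with non-zero diagonal. Hence
\[
	\rk_q(\bb b,n+X) \geq \#\big((n+X) \cap Z\big) \qquad \text{for all } n.
\]
Let $G$ be the set of $n$ for which the right-hand side is at least $\eta \cdot \# X$. Then
\[
	\#(Z \cap [N]) - \max X \leq \frac{1}{\# X}\sum_{n<N} \#\big((n+X) \cap Z\big) \leq \eta N + \#(G \cap [N]),
\]
and therefore $\bar d(G) \geq \eta$.
\end{proof}

Independence of the bases enters through the exponent
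\[
	\kappa(k,\ell) := \sum_p \max\left(0, \frac{\nu_p(k)}{\log k} - \frac{\nu_p(\ell)}{\log \ell}\right)\log p.
\]
This is the total variation distance between the probability vectors $(\nu_p(k)\log_k p)_p$ and $(\nu_p(\ell)\log_\ell p)_p$. Thus it is positive exactly when $k$ and $\ell$ are multiplicatively independent, and equals $1$ exactly when they are coprime. If $q$ and $q'$ are the largest powers of $k$ and $\ell$ not exceeding $m$, then $\nu_p(q) = \nu_p(k)\log_k m + O(1)$, and likewise for $q'$. Consequently,
\begin{equation}\label{eq:gcd}
	\frac{q}{\gcd(q,q')} \asymp \frac{q'}{\gcd(q,q')} \asymp m^{\kappa(k,\ell)}.
\end{equation}

\begin{proposition}\label{prop:lower}
Let $k_1,\dots,k_s \geq 2$ be pairwise multiplicatively independent, let $\bb a^{(i)}$ be asymptotically $k_i$-Mahler, and let $\bb a = \bb a^{(1)} + \dots + \bb a^{(s)}$. If $\bb a^{(1)}$ is not asymptotically recurrent, then $\rho_{\bb a}(m) \gg h_{k_1}(m)$ for all $m \in \NN$.
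\end{proposition}
\begin{proof}
Let $m$ be large. No constant below depends on $m$. Let $q_i$ be the largest power of $k_i$ not exceeding $m$, and put $q := q_1$. Let $P$ be the product of the $s$ polynomials that Lemma \ref{lem:denominator} attaches to the pairs $(\bb a^{(i)},q_i)$, and put
\[
	\bb b^{(i)} := P(z)\bb a^{(i)}(z), \qquad \bb b := P(z)\bb a(z).
\]
There is a constant $C \in \NN$ with $\max(\deg P, 2m) \leq Cq_i$ for all $i$. Hence there is a finite-dimensional subspace $V$ of $\cA$, independent of $m$, such that
\[
	T_{q_i,r}\bb b^{(i)} \in V \qquad \text{for } 1 \leq i \leq s,\ r \in [2m].
\]
The sequences $T_{m,r}\bb b$, $r \in [2m]$, are linear combinations of $T_{m,r'}\bb a$ with $-Cm \leq r' < 2m$. By \eqref{eq:T}, they span a space of dimension at most $(C+2)\rho_{\bb a}(m)$. Also, $\bb b^{(1)} \simeq P(S^{-1})\bb a^{(1)}$ is not asymptotically recurrent. Put $D := \dim V$, take $\eta$ from Proposition \ref{prop:many}, and fix a positive integer $H \geq 2sD/\eta$.

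We now construct a set that meets many residue classes modulo $q$ but few modulo each of $m,q_2,\dots,q_s$. Suppose that the elements of a non-empty set $Y \subseteq \NN_0$ are distinct modulo $q$, and let $x \in \NN$ have order $u$ in $\ZZ/q\ZZ$. We can greedily choose a set $Y' \subseteq x\NN_0$ of size $\lceil u/(\# Y)^2 \rceil$ in which no two elements differ, modulo $q$, by a member of $Y-Y$. Indeed, each choice rules out at most $(\# Y)^2$ residues. The sums $y+y'$ with $y \in Y$ and $y' \in Y'$ are then distinct modulo $q$.

By \eqref{eq:gcd}, for large $m$ each of $q_2,\dots,q_s$ has order at least $H^{2s}$ in $\ZZ/q\ZZ$. The order of $m$ is $q/\gcd(q,m) \geq h_{k_1}(m)/k_1$. Starting from $Y = \{0\}$, we can therefore successively choose sets $X_i \subseteq q_i\NN_0$ of size $H$ for $2 \leq i \leq s$, and then a set $X_0 \subseteq m\NN_0$ of size
\[
	H_0 \geq h_{k_1}(m)/(k_1H^{2s}),
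\]
so that $X := X_0 + X_2 + \dots + X_s$ consists of $H_0H^{s-1}$ integers that are distinct modulo $q$. The set $X$ meets at most $H^{s-1}$ classes modulo $m$, and at most $H_0H^{s-2}$ classes modulo $q_i$ for $i \geq 2$.

By Proposition \ref{prop:many} and Lemma \ref{lem:few}, there exists $n$ such that
\begin{align*}
	\eta H_0H^{s-1} \leq \rk_q(\bb b^{(1)},n+X)
	&\leq \rk_q(\bb b,n+X) + \sum_{i=2}^s \rk_q(\bb b^{(i)},n+X) \\
	&\leq (C+2)\rho_{\bb a}(m)H^{s-1} + sDH_0H^{s-2}.
\end{align*}
By the choice of $H$, the last term is at most half of the left-hand side. Thus $\rho_{\bb a}(m) \gg H_0 \gg h_{k_1}(m)$ for large $m$. In particular $\bb a \not\simeq \bb 0$, so $\rho_{\bb a}(m) \geq 1$ for the finitely many remaining $m$.
\end{proof}

Taking $s=2$ and $\bb a^{(2)} = -\bb a^{(1)}$, we see that a sequence which is asymptotically Mahler in two multiplicatively independent bases is asymptotically recurrent.

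\begin{proof}[Proof of Theorem \ref{thm:rank}]
The lower bound follows from Lemma \ref{lem:becker} and Proposition \ref{prop:lower}, applied to each $i \in I$. Since $\rho_{\bb a} \leq \sum_i \rho_{\bb a^{(i)}}$, it is enough to prove the upper bounds for a single asymptotically $k$-regular sequence $\bb a$. If $\bb a$ is asymptotically recurrent, then the sequences $S^r\bb a$ span a finite-dimensional subspace of $\cA$. Its dimension bounds $\rho_{\bb a}(m)$, because $T_{m,r} = T_{m,0}S^r$.

In general, let $V \subseteq \cA$ be the span of the $k$-kernel and let $E \subseteq \cA$ be the span of $T_{m,r}\bb a$, $r \in [m]$. Put $q := k^{\ip{\log_k m}}$ and $u := q/\gcd(q,m) \leq h_k(m)$. For $t \in [u]$ and $r \in [m]$, \eqref{eq:T} gives
\[
	T_{u,t}T_{m,r}\bb a = T_{mu/q,\,0}\,T_{q,\,mt+r}\bb a \in T_{mu/q,\,0}\,S^{\ip{(mt+r)/q}}V.
\]
For fixed $t$ the exponent takes at most $k+1$ values, so $\dim T_{u,t}E \leq (k+1)\dim V$. The map $(T_{u,t})_{t \in [u]}$ is injective on $\cA$, and hence $\dim E \leq (k+1)u\dim V$.
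\end{proof}

\begin{corollary}\label{cor:trichotomy}
Let $k,\ell \geq 2$ be multiplicatively independent and let $\bb a$ be asymptotically $k$-regular. Let $E_j \subseteq \cA$ be the span of $T_{\ell^i,r}\bb a$ for $0 \leq i \leq j$ and $r \in [\ell^i]$. If $\bb a$ is asymptotically recurrent, then either $\dim E_j$ is bounded or $\dim E_j \asymp j+1$. Otherwise,
\[
	\dim E_j \asymp \ell^{\kappa(k,\ell)j}.
\]
\end{corollary}
\begin{proof}
We have $\rho_{\bb a}(\ell^j) \leq \dim E_j \leq \sum_{i \leq j}\rho_{\bb a}(\ell^i)$. Theorem \ref{thm:rank} and \eqref{eq:gcd} give the last assertion, as well as the bound $\dim E_j \ll j+1$ in the recurrent case. Since $E_{j+1} = K\bb a + \sum_{r<\ell}T_{\ell,r}E_j$, the chain $(E_j)$ either stabilises or increases strictly at every step.
\end{proof}

\section{Cobham's theorem}\label{sec:cobham}

Theorem \ref{thm:rank} already shows that the sequences in Theorem \ref{thm:cobham} are asymptotically recurrent. Such a sequence may follow different solutions of its recurrence on different long intervals, and it remains to understand how the solution can change. We first identify the recurrence.

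\begin{lemma}\label{lem:roots}
If $\bb a$ is asymptotically $k$-regular and asymptotically recurrent, then $(S^Q-1)^d\bb a \simeq \bb 0$ for some $Q,d \in \NN$.
\end{lemma}
\begin{proof}
Each $T_{m,r}\bb a$ is asymptotically recurrent, since its shifts $T_{m,r}S^{tm}\bb a$ span a finite-dimensional subspace of $\cA$. Hence there is a single polynomial $P \neq 0$ such that $P(S)$ annihilates the span of the $k$-kernel. By \eqref{eq:T}, $T_{k^j,r}P(S^{k^j})\bb a \simeq \bb 0$ for all $r \in [k^j]$, so $P(S^{k^j})\bb a \simeq \bb 0$ for all $j \geq 0$.

Let $P_0$ be the monic polynomial of least degree with $P_0(S)\bb a \simeq \bb 0$, and let $\zeta$ be a root of $P_0$ in an algebraic closure of $K$. Then $\zeta \neq 0$, because $S$ is invertible. As $P_0(x)$ divides $P(x^{k^j})$, all the powers $\zeta^{k^j}$ are roots of $P$. Thus $\zeta$ is a root of unity, and $P_0$ divides $(x^Q-1)^d$ for suitable $Q$ and $d$.
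\end{proof}

Let $\cC := \set{\bb c \in \cA}{S\bb c = \bb c}$. For $\gamma \in \QQ_{>0}$ and $\bb c \in \cC$, put
\[
	\Delta_\gamma \bb c := \big(c_{\ip{\gamma n}}\big)_{n=0}^\infty.
\]
The preimage of a set of density zero under $n \mapsto \ip{\gamma n}$ has density zero. Also, for each fixed $h$, the sequence $\bb c$ is constant on $[n-h,n+h]$ for almost all $n$. It follows that $\gamma \mapsto \Delta_\gamma$ is a linear action of the group $\QQ_{>0}$ on $\cC$, and that $T_{m,r}\bb c = \Delta_m\bb c$ for all $m$ and $r$. Let $\Gamma(\bb c)$ be the set of $\gamma \in \QQ_{>0}$ such that $P(\Delta_\gamma)\bb c = \bb 0$ in $\cA$ for some non-zero polynomial $P$.

\begin{lemma}\label{lem:group}
Let $\bb c \in \cC$.
\begin{enumerate}
\item The sequence $\bb c$ is asymptotically $k$-regular if and only if $k \in \Gamma(\bb c)$.
\item If $\gamma,\delta \in \Gamma(\bb c)$ then $\Delta_\gamma^i\Delta_\delta^j\bb c$, $i,j \in \ZZ$, span a finite-dimensional space.
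\item The set $\Gamma(\bb c)$ is a group. If $\gamma \in \QQ_{>0}$ and $\gamma^t \in \Gamma(\bb c)$ for some $t \in \NN$, then $\gamma \in \Gamma(\bb c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The image of the $k$-kernel in $\cA$ is $\{\Delta_k^j\bb c \mid j \geq 0\}$, which gives (\textit{i}). The space in (\textit{ii}) is a quotient of $K[x^{\pm1},y^{\pm1}]/(P_1(x),P_2(y))$ for some non-zero $P_1,P_2$, so it is finite-dimensional. In particular $\gamma/\delta \in \Gamma(\bb c)$, and clearly $1 \in \Gamma(\bb c)$. Finally, a non-zero polynomial in $\Delta_\gamma^t$ is a non-zero polynomial in $\Delta_\gamma$.
\end{proof}

We pass from general sequences to elements of $\cC$ by variation of constants. Fix $Q,d \in \NN$ and put $L := Qd$. Let $M \in \mathrm{GL}_L(K)$ be the companion matrix of $(x^Q-1)^d$, so that $a_{[n+1,n+L+1)} = Ma_{[n,n+L)}$ whenever $(S^Q-1)^d\bb a$ vanishes at $n$. The \emph{coefficient sequences} of $\bb a$ are the $L$ coordinates of
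\[
	n \mapsto M^{-n}a_{[n,n+L)}.
\]

\begin{lemma}\label{lem:coefficients}
Suppose that $(S^Q-1)^d\bb a \simeq \bb 0$. Then the coefficient sequences of $\bb a$ belong to $\cC$, and $\bb a$ is a linear combination of them with quasi-polynomial coefficients. For each $k \geq 2$, the sequence $\bb a$ is $k$-regular (respectively, asymptotically $k$-regular) if and only if all of its coefficient sequences are.
\end{lemma}
\begin{proof}
The first assertion follows from the choice of $M$. Since $(M^{\pm Q}-1)^d = 0$, the entries of $M^n$ and of $M^{-n}$ are quasi-polynomials in $n$. This gives the second assertion and, by Lemma \ref{lem:closure}, the third.
\end{proof}

Exact regularity will be used only through the following property. For $\e > 0$, let $B_\e(\bb c)$ be the set of those $n$ for which $\bb c$ is not constant on the integers in $[n,(1+\e)n]$. We call a sequence $\bb c \in K^\infty$ \emph{steady} if $\bar d(B_\e(\bb c)) \to 0$ as $\e \to 0$. This is a property of the sequence itself, not of its class. Linear combinations of steady sequences are steady. So are their images under $T_{m,0}$, since $\bar d(B_\e(T_{m,0}\bb c)) \leq m\,\bar d(B_\e(\bb c))$.

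\begin{lemma}\label{lem:steady}
If $\bb c$ is $k$-regular and $S\bb c \simeq \bb c$, then $\bb c$ is steady.
\end{lemma}
\begin{proof}
The sequence $\bb b := S\bb c - \bb c$ is $k$-regular, and each element of its kernel vanishes almost everywhere. Finitely many of these elements span the others, so the union $Z$ of all their supports has density zero. If $t,t+1 \notin Z$, then $\bb c$ is constant on $[k^jt,k^j(t+2)]$ for every $j \geq 0$.

Let $H \in \NN$ and $N > H$, and choose $j$ with $k^{j-1}H < N \leq k^jH$. For $n < N$ and $t := \ip{n/k^j} < H$, the interval $[n,(1+1/H)n]$ is contained in $[k^jt,k^j(t+2)]$. Hence
\[
	\#\big(B_{1/H}(\bb c) \cap [N]\big) \leq 2k^j\,\#(Z \cap [H+1]) \leq 2kN\,\frac{\#(Z \cap [H+1])}{H}.
\]
The last fraction tends to $0$ as $H \to \infty$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\bb c$ be a steady sequence with $S\bb c \simeq \bb c$. If $\Gamma(\bb c)$ contains multiplicatively independent integers $k,\ell \geq 2$, then $\bb c$ is almost everywhere equal to a constant.
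\end{lemma}
\begin{proof}
Let $V$ be the span of $\Delta_k^i\Delta_\ell^j\bb c$, $i,j \in \ZZ$, and take $\theta$ from Lemma \ref{lem:gap}. Choose $\e > 0$ with $\bar d(B_\e(\bb c)) < \min(\theta,1/2)$. As $\log k/\log \ell$ is irrational, there exists $\gamma = k^i\ell^j \in (1,1+\e)$ with $i,j \in \ZZ$. The sequence $\Delta_\gamma\bb c - \bb c$ belongs to $V$ and is supported on $B_\e(\bb c)$. By the choice of $\theta$, we have $\Delta_\gamma\bb c \simeq \bb c$.

For each large $N$ there is an integer $x = x(N) \in [N,2N) \setminus B_\e(\bb c)$. For each $n \in [N,4N)$ there is $t \in \ZZ$ with $x \leq \gamma^tn < \gamma x$, and then $c_{\ip{\gamma^tn}} = c_x$. Here $1/4 < \gamma^t < 2\gamma$, so $t$ ranges over a finite set independent of $N$. Since $\Delta_{\gamma^t}\bb c \simeq \bb c$ for each $t$, we conclude that $c_n = c_{x(N)}$ for all but $o(N)$ integers $n \in [N,4N)$. The intervals attached to $N$ and $2N$ share $2N$ integers, so $c_{x(N)} = c_{x(2N)}$ for large $N$. Letting $N$ run through the powers of $2$ completes the proof.
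\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cobham}]
The sum $\bb a$ of the sequences $\bb a^{(i)}$ has $\rho_{\bb a} = 0$. By Theorem \ref{thm:rank}, each $\bb a^{(i)}$ is asymptotically recurrent, and (\textit{i}) follows from Lemma \ref{lem:roots}.

For (\textit{ii}), suppose that $\bb a^{(1)}$ is $k_1$-regular. Form the coefficient sequences of all $\bb a^{(i)}$ with the same $Q$ and $d$, and let $\bb c^{(1)},\dots,\bb c^{(s)}$ be those in one fixed coordinate. Their sum vanishes almost everywhere. By Lemma \ref{lem:coefficients}, it suffices to show that $\bb c^{(1)}$ is almost everywhere constant.

By Lemmas \ref{lem:group} and \ref{lem:coefficients}, there are non-zero polynomials $P_i$ with $P_i(\Delta_{k_i})\bb c^{(i)} \simeq \bb 0$ for $1 \leq i \leq s$. Put
\[
	\bb e^{(1)} := \bb c^{(1)}, \qquad \bb e^{(j)} := P_j(\Delta_{k_j})\bb e^{(j-1)} \quad (2 \leq j \leq s).
\]
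By Lemma \ref{lem:steady} and the remarks before it, all $\bb e^{(j)}$ are steady. The operators $\Delta_\gamma$ commute, so $k_1 \in \Gamma(\bb e^{(j)})$ for all $j$. For the same reason, $\bb c^{(1)} \simeq -\sum_{i \geq 2}\bb c^{(i)}$ implies $\bb e^{(s)} \simeq \bb 0$.

Suppose that $j \geq 2$ and $\bb e^{(j)}$ is almost everywhere constant. Then $(\Delta_{k_j}-1)P_j(\Delta_{k_j})$ annihilates $\bb e^{(j-1)}$, so $k_j \in \Gamma(\bb e^{(j-1)})$. By Lemma \ref{lem:rigid}, $\bb e^{(j-1)}$ is almost everywhere constant. Descending induction on $j$ finishes the proof.
\end{proof}

Over an integral domain $R$, regularity and asymptotic regularity are defined in \cite{K2} by asking that the kernel generate a finitely generated $R$-module, respectively before and after passing to the quotient by $\simeq$.

\begin{corollary}
Let $R$ be an integral domain, let $k,\ell \geq 2$ be multiplicatively independent, and let $\bb a \in R^\infty$ be asymptotically $k$-regular and asymptotically $\ell$-regular. Then $(S^Q-1)^d\bb a \simeq \bb 0$ for some $Q,d \in \NN$. If $\bb a$ is also $k$-regular, then $\bb a \simeq \bb g$ for a quasi-polynomial $\bb g \in R^\infty$.
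\end{corollary}
\begin{proof}
The hypotheses pass to the field of fractions of $R$, where we apply Theorem \ref{thm:cobham} to $\bb a$ and $-\bb a$. The resulting quasi-polynomial $\bb g$ agrees with $\bb a$ on arbitrarily long intervals. Its recurrence has integer coefficients, the extreme ones being $\pm1$, so all its terms lie in $R$.
\end{proof}

\begin{remark*}
The linear relation in Theorem \ref{thm:cobham} cannot be replaced with a pointwise polynomial relation. Let $\bb x$ and $\bb y$ be the indicator sequences of the conditions $\nu_2(n) \leq \nu_3(n)$ and $\nu_2(n) \leq \nu_5(n)$, and let $w_n = x_ny_n$. We have $x_{6n} = x_n$, and $x_n = n \bmod 2$ when $6 \nmid n$, so $\bb x$ is $6$-automatic. In the same way, $\bb y$ is $10$-automatic and $\bb w$ is $30$-automatic. However, $\bb w$ is not asymptotically recurrent. Indeed, given $d$, let $j$ be large. For $n \equiv 30^j$ and for $n \equiv 2 \cdot 30^j \pmod{30^{j+1}}$ we have $w_{n+h} = w_h$ for $1 \leq h \leq d$, while $w_n$ equals $1$ on the first progression and $0$ on the second. This rules out a relation $P(S)\bb w \simeq \bb 0$ with $\deg P \leq d$ and $P(0) \neq 0$.
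\end{remark*}

\section{Bases}\label{sec:bases}

The implication from (\textit{ii}) to (\textit{i}) in Theorem \ref{thm:bases} is \cite[Cor.\ 3.4]{K2}. For the converse, \cite{K2} suggests using sequences that are constant between consecutive products of given primes, as in the example for the bases $2$ and $3$ in \cite[Sec.\ 4]{K1}. With three or more primes this leads to a Diophantine problem, which we do not resolve. Instead, we replace the largest such product below $n$ with the following sequence, which works for all primes at once.

\begin{proposition}\label{prop:lambda}
There exists $\bm\lambda \in \NN^\infty$ such that for each $k \in \NN$ and each $r \in \NN_0$ we have
\[
	\lambda_{kn+r} = k\lambda_n \qquad \text{for almost all } n.
\]
\end{proposition}

We first construct approximate solutions. Switching from one of them to the next at a single point would violate the identity for a positive proportion of $n$ at that scale. We therefore also construct a partition of $\NN_0$ into small, nearly invariant cells, and switch on one cell at a time.

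\begin{lemma}\label{lem:approximate}
For each $j \in \NN$ there exist $M_j \in \NN$, sequences $\bm\lambda^{(j)} \in \NN^\infty$ and $\bm\tau^{(j)} \in [M_j]^\infty$, and a set $E_j \subseteq \NN_0$ such that:
\begin{enumerate}
\item $\lambda^{(j)}_{kn+r} = k\lambda^{(j)}_n$ and $\tau^{(j)}_{kn+r} = \tau^{(j)}_n$ for all $n \notin E_j$, $1 \leq k \leq j$ and $0 \leq r \leq j$;
\item $E_j$ and each level set of $\bm\tau^{(j)}$ have upper density less than $1/j$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a real number $\xi \geq 1$ and an arc $I \subseteq \RR/\ZZ$ we have
\begin{equation}\label{eq:arc}
	\bar d\big(\set{n \in \NN}{\xi\log n \bmod 1 \in I}\big) \leq 4|I|.
\end{equation}
Indeed, in any interval of length $1$, the points $t$ with $\xi t \bmod 1 \in I$ have measure at most $2|I|$. Substituting $x = e^t$, the real $x \in [1,N]$ with $\xi\log x \bmod 1 \in I$ have measure at most $2|I|N\sum_{h \geq 0}e^{-h} \leq 4|I|N$. They form $O(1+\xi\log N)$ intervals, which gives \eqref{eq:arc}.

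Fix an integer $M = M_j > 4j^2(j+4)$. Let $f$ be either the zero function or one of the valuations $\nu_p$ with $p \leq j$; there are at most $j$ choices. The logarithms of the primes are linearly independent over $\QQ$, so by Kronecker's theorem the points $(\xi\log p)_{p \leq j}$, $\xi \geq 1$, are dense modulo $1$. Hence there exists $\xi_f \geq 1$ such that $\xi_f\log k$ is within $1/M^2$ of $f(k)/M$ modulo $1$ for all $1 \leq k \leq j$. Put $\sigma^f_0 := 0$ and
\[
	\sigma^f_n := \ip{M\{\xi_f\log n\}} \in [M] \qquad (n \geq 1),
\]
where braces denote the fractional part.

Let $1 \leq k \leq j$ and $0 \leq r \leq j$. For large $n$, the number $\xi_f\log(kn+r)$ is within $2/M^2$ of $\xi_f\log n + f(k)/M$ modulo $1$. As $0 \leq f(k) \leq j$, it follows that
\[
	\sigma^f_{kn+r} = \sigma^f_n + f(k),
\]
unless $\{\xi_f\log n\}$ is within $2/M^2$ of a multiple of $1/M$ or is at least $1-j/M$. Let $E_j$ consist of these exceptional $n$, for all $f$, together with the finitely many small $n$. By \eqref{eq:arc}, $\bar d(E_j) \leq 4j(j+4)/M < 1/j$. We take
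\[
	\lambda^{(j)}_n := \prod_{p \leq j}p^{\sigma^{\nu_p}_n}, \qquad \tau^{(j)}_n := \sigma^0_n.
\]
By \eqref{eq:arc} again, the level sets of $\bm\tau^{(j)}$ have upper density at most $4/M < 1/j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lambda}]
Choose positive integers $N_{j,t}$, for $j \in \NN$ and $t \in [M_j]$, which increase strictly in the lexicographic order of $(j,t)$. We call them thresholds, and we let them grow so quickly that:
\begin{enumerate}
\item each $N_{j,t}$, except the first, is at least $j$ times the preceding threshold;
\item for $j \geq 2$ and $N \geq N_{j,0}/j$, each of $E_{j-1}$, $E_j$ and the level sets of $\bm\tau^{(j)}$ has at most $2N/j$ elements in $[N]$.
\end{enumerate}
Let $J(n)$ be the largest $j$ with $n \geq N_{j,\tau^{(j)}_n}$, or $1$ if there is none, and put
\[
	\lambda_n := \lambda_n^{(J(n))}.
\]

Fix $k$ and $r$. Let $N$ be large and let $N_{j,t}$ be the last threshold not exceeding $(k+1)N$. Then $j \to \infty$ as $N \to \infty$, so we may assume that $j > \max(k,r)$ and $N \geq r$. Consider $n$ with $(k+1)N/j \leq n < N$, and let $x$ be either $n$ or $kn+r$. Then $x$ is at least as large as every threshold before $N_{j,t}$, and smaller than every threshold after it. Therefore
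\[
	J(x) = j \ \text{ if } \tau^{(j)}_x < t, \qquad J(x) = j-1 \ \text{ if } \tau^{(j)}_x > t.
\]
If in addition $n \notin E_{j-1} \cup E_j$ and $\tau^{(j)}_n \neq t$, then $J(kn+r) = J(n) \in \{j-1,j\}$, and hence $\lambda_{kn+r} = k\lambda_n$. Since $N \geq N_{j,0}/j$, the number of $n < N$ for which this identity fails is at most $(k+7)N/j + 1 = o(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bases}]
Assume (\textit{i}). We construct one sequence that gives both (\textit{ii}) and (\textit{iii}). The space $(\bigoplus_p\QQ)/U$ has at most countable dimension, so it embeds $\QQ$-linearly into $\RR$ with image meeting $\QQ$ only in $0$. Composing with $\nu$, we obtain a homomorphism $\chi \colon \QQ_{>0} \to \RR/\ZZ$ such that, for $k \geq 2$, $\chi(k)$ is zero if $k \in B$ and irrational otherwise. Let $F \colon \RR/\ZZ \to \{0,1\} \subseteq K$ be the indicator function of $[0,1/2)$, and put $a_n := F(\chi(\lambda_n))$. By Proposition \ref{prop:lambda},
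\begin{equation}\label{eq:orbit}
	T_{k^j,r}\bb a \simeq \big(F(\chi(\lambda_n) + j\chi(k))\big)_{n=0}^\infty \qquad (j,r \in \NN_0).
\end{equation}
If $k \in B$, then the image of the $k$-kernel in $\cA$ is a single point.

Let $k \notin B$ and put $\omega := \chi(k)$. It suffices to show that the sequences $T_{k^j,0}\bb a$, $j \geq 0$, are linearly independent in $\cA$. Suppose that $\sum_{j=0}^d t_jT_{k^j,0}\bb a \simeq \bb 0$ with $t_d \neq 0$, and consider the step function
\[
	G(y) := \sum_{j=0}^d t_jF(y+j\omega).
\]
At $y = -d\omega$ only the last summand jumps, so $G$ is non-zero throughout some open arc. As $\omega$ is irrational, there exists $H$ such that for every $y$ one of the points $y+i\omega$, $i \in [H]$, lies in this arc. On the other hand, applying $T_{k^i,0}$ to the assumed relation and using \eqref{eq:orbit}, we find that for almost all $n$ we have $G(\chi(\lambda_n)+i\omega) = 0$ for all $i \in [H]$. This is a contradiction.

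Next, assume (\textit{iii}). If $B$ is empty, take $U = \{0\}$. If $k \in B$ and all elements of $B$ are multiplicatively dependent with $k$, take $U = \QQ\nu(k)$ and use Lemma \ref{lem:closure}(\textit{ii}). In the remaining case, Theorem \ref{thm:cobham} gives $(S^Q-1)^d\bb a \simeq \bb 0$. Let $\Gamma$ be the intersection of the groups $\Gamma(\bb c)$ over the coefficient sequences $\bb c$ of $\bb a$. By Lemmas \ref{lem:group} and \ref{lem:coefficients}, $B$ is the set of integers $k \geq 2$ in $\Gamma$. Let $U$ be the $\QQ$-span of $\nu(\Gamma)$. If $\nu(k) \in U$ then some positive power of $k$ lies in $\Gamma$, and hence so does $k$. This proves (\textit{i}).

Finally, (\textit{ii}) is the special case of (\textit{iii}) where $K$ has two elements, so it also implies (\textit{i}).
\end{proof}

In particular, there is a sequence that is asymptotically automatic in the bases $2$ and $3$ but not in the base $5$. Also, the sequence $a_n = (-1)^{\nu_2(\lambda_n)} \in \ZZ$ is asymptotically automatic in every base. It does not agree almost everywhere with a periodic sequence, since $a_{n+1} = a_n = -a_{2n}$ for almost all $n$. This answers both questions posed in the introduction of \cite{K1}.

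\section{Classification}\label{sec:class}

The sequence $\bm\lambda$ also accounts for the general sequence that is asymptotically regular in two bases. It allows us to apply variation of constants a second time, now to the dilations $\Delta_k$ and $\Delta_\ell$ in place of the shift.

\begin{proof}[Proof of Theorem \ref{thm:class}]
Fix representatives for the cosets of the group generated by $k$ and $\ell$ in $\QQ_{>0}$. Each $\lambda_n$ is uniquely the product of a representative and a number $k^{\alpha_n}\ell^{\beta_n}$ with $\alpha_n,\beta_n \in \ZZ$. By Proposition \ref{prop:lambda}, for almost all $n$ we have
\begin{equation}\label{eq:ab}
\begin{gathered}
	(\alpha_{n+1},\beta_{n+1}) = (\alpha_n,\beta_n), \\
	(\alpha_{kn},\beta_{kn}) = (\alpha_n+1,\beta_n), \qquad
	(\alpha_{\ell n},\beta_{\ell n}) = (\alpha_n,\beta_n+1).
\end{gathered}
\end{equation}

Let $\bb x$, $\bb y$ and $\bb u$ be as in the theorem. By \eqref{eq:ab}, the sequences $(x_{\alpha_n})$, $(y_{\beta_n})$ and $\bb u$ belong to $\cC$, and for $i,j \geq 0$ the operator $\Delta_k^i\Delta_\ell^j$ sends them to $(x_{\alpha_n+i})$, $(y_{\beta_n+j})$ and $\bb u$. The shifts of a linear recurrence sequence span a finite-dimensional space, so all three sequences are asymptotically regular in both bases. By Lemma \ref{lem:closure}, so is every sum of the stated form.

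Conversely, let $\bb a$ be asymptotically regular in both bases. By Theorem \ref{thm:cobham}(\textit{i}) and Lemma \ref{lem:coefficients}, it suffices to represent each coefficient sequence $\bb c$ of $\bb a$ in the stated form with $\bb g = \bb 1$. By Lemma \ref{lem:group}, the span of $\Delta_k^i\Delta_\ell^j\bb c$, $i,j \in \ZZ$, is a finite-dimensional subspace of $\cC$. Let $\bb v$ be a column of sequences that form a basis of it. As $\Delta_k$ and $\Delta_\ell$ are commuting automorphisms of this space, there are commuting invertible matrices $A$ and $B$ over $K$ such that
\[
	v_{n+1} = v_n, \qquad v_{kn} = Av_n, \qquad v_{\ell n} = Bv_n \qquad \text{for almost all } n.
\]
Put $w_n := A^{-\alpha_n}B^{-\beta_n}v_n$. By \eqref{eq:ab}, we have $w_{n+1} = w_{kn} = w_{\ell n} = w_n$ for almost all $n$. By the Cayley--Hamilton theorem, the entries of $A^i$ and $B^i$ are linear recurrence sequences in $i \in \ZZ$. Expanding
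\[
	v_n = A^{\alpha_n}B^{\beta_n}w_n
\]
gives the required representation of each coordinate of $\bb v$, and hence of $\bb c$.
\end{proof}

\begin{thebibliography}{Kon24}

\bibitem[AB17]{AB} B.~Adamczewski and J.~P.~Bell, \emph{A problem about Mahler functions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017), 1301--1355.

\bibitem[AF20]{AF} B.~Adamczewski and C.~Faverjon, \emph{Mahler's method in several variables and finite automata}, arXiv:2012.08283.

\bibitem[AS92]{AS} J.-P.~Allouche and J.~Shallit, \emph{The ring of $k$-regular sequences}, Theoret. Comput. Sci. \textbf{98} (1992), 163--197.

\bibitem[Bec94]{Bec} P.-G.~Becker, \emph{$k$-regular power series and Mahler-type functional equations}, J. Number Theory \textbf{49} (1994), 269--286.

\bibitem[Bel07]{Bell} J.~P.~Bell, \emph{A generalization of Cobham's theorem for regular sequences}, S\'em. Lothar. Combin. \textbf{54A} (2005/07), Art. B54Ap.

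\bibitem[BK20]{BK} J.~Byszewski and J.~Konieczny, \emph{A density version of Cobham's theorem}, Acta Arith. \textbf{192} (2020), 235--247.

\bibitem[Cob69]{Cob} A.~Cobham, \emph{On the base-dependence of sets of numbers recognizable by finite automata}, Math. Systems Theory \textbf{3} (1969), 186--192.

\bibitem[Kon23]{K1} J.~Konieczny, \emph{An asymptotic version of Cobham's theorem}, Acta Arith. \textbf{211} (2023), 323--343; arXiv:2209.09588.

\bibitem[Kon24]{K2} J.~Konieczny, \emph{On asymptotically automatic sequences}, Acta Arith. \textbf{215} (2024), 249--287; arXiv:2305.09885.

\bibitem[Kre21]{Kre} T.~J.~P.~Krebs, \emph{A more reasonable proof of Cobham's theorem}, Internat. J. Found. Comput. Sci. \textbf{32} (2021), 203--207.

\bibitem[SS19]{SS} R.~Sch\"afke and M.~F.~Singer, \emph{Consistent systems of linear differential and difference equations}, J. Eur. Math. Soc. \textbf{21} (2019), 2751--2792.

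\end{thebibliography}

\end{document}
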